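\documentclass[a4paper, 11pt]{amsart}
\title[{\tiny stable bundles on canonical surfaces}]
{birational geometry of moduli spaces of stable bundles on canonical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\CH}{CH}
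\DeclareMathOperator{\Pic}{Pic}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\End}{\mathcal{E}nd}

\begin{document}
\begin{abstract}
We study moduli spaces of stable bundles of arbitrary rank on a surface whose canonical map is a finite birational morphism. We prove that every irreducible component whose general member has no traceless bicanonical endomorphism is of general type. So is every subvariety of small codimension which meets an explicit open subset. Furthermore, a very general bundle in such a subvariety is determined, up to twist and duality, by its second Chern class in the Chow group. The key point is that the holomorphic two-forms, evaluated on a single tangent space, reconstruct the adjoint bundle.
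\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Main result}
The birational geometry of a moduli space of sheaves is expected to follow that of the underlying surface. For example, a change of polarization on a rational surface produces flips of moduli spaces, by Ellingsrud--G\"ottsche \cite{eg95} and Friedman--Qin \cite{fq95}. For a blow-up $\hat S\to S$, Koseki \cite{kos21} showed that the diagram of Nakajima--Yoshioka \cite{ny11} reduces the minimal model program for the moduli space on $\hat S$ to the one on $S$, under hypotheses including $K_S.H<0$.

For surfaces of general type, the basic question is where the program ends. J.~Li \cite{li94} proved that, under certain conditions, moduli spaces of rank two sheaves with $c_2\gg0$ are of general type. For small $c_2$ they can be rational. In this paper we give a criterion for general type which is valid in every rank and for all Chern classes, and which also applies to subvarieties.

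Let $S$ be a smooth projective surface. Throughout the paper we assume that
\begin{equation}\label{eq:standing}
\text{the canonical map of $S$ is a finite morphism, birational onto its image.}
\end{equation}
This holds, for instance, when $K_S$ is very ample. Fix a polarization $H$, and let $M=M_H(r,L,n)$ be the moduli space of $\mu_H$-stable vector bundles of rank $r\ge2$ with determinant $L$ and $c_2=n$. For $j\geq 2$, consider the open subset
\[
M_j:=\left\{E\in M : H^0\left(S,\End_0(E)\otimes\omega_S^{\otimes j}\right)=0\right\}.
\]
It is smooth of the expected dimension
\[
d=2rn-(r-1)L^2-(r^2-1)\chi(\mcO_S).
\]
We also need the least number of conditions imposed by an irreducible curve $D\subset S$ on the canonical system:
\[
\gamma:=\min_{D}\left(h^0(K_S)-h^0(K_S-D)\right).
\]

\begin{defin}\label{def:large}
An irreducible closed subvariety $Y\subset M$ is called {\it large} if one of the following conditions holds:
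\begin{enumerate}
\item[(a)] $Y$ is an irreducible component of $M$ which meets $M_2$;
\item[(b)] $Y$ meets $M_4$, and $\dim Y\ge d-\gamma/6$.
\end{enumerate}
\end{defin}

\begin{thm}[Theorem \ref{thm:gt}]\label{thm:gtintro}
Every large subvariety of $M$ is of general type.
\end{thm}

Lang \cite{lan86} conjectured that, in a variety of general type, all subvarieties not contained in some proper closed subset are of general type. Case (b) proves this for subvarieties of codimension at most $\gamma/6$, with the explicit exceptional set $M\setminus M_4$. For a very general surface of degree $e\geq 5$ in $\bP^3$, we have $\gamma/6=(e-2)(e-3)/12$.

The subsets $M_j$ are dense for $n\gg0$, but the theorem is not an asymptotic one. For example, we obtain:

\begin{thm}[Corollary \ref{cor:effective}]
For every $H$, every $r\ge2$ and every
\[
n\ge (r+1)\left(K_S^2+\chi(\mcO_S)\right),
\]
the space $M_H(r,\mcO_S,n)$ has a generically smooth component of the expected dimension which is of general type.
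\end{thm}

We will also prove a Torelli type theorem for Chern classes:

\begin{thm}[Theorem \ref{thm:torelli}]\label{thm:torelliintro}
Let $Y\subset M$ be a large subvariety and $E\in Y$ a very general point. If $E'\in Y$ satisfies $c_2(E')=c_2(E)$ in $\CH_0(S)_\bQ$, then $E'$ is isomorphic to $E\otimes N$ or $E^\vee\otimes N$ for some line bundle $N$.
\end{thm}

Only finitely many twists of $E$ and $E^\vee$ have determinant $L$, and all of them have the same class $c_2$ in $\CH_0(S)_\bQ$. Hence this ambiguity cannot be removed.

\subsection{Strategy of the proof}
Put $F=\End_0(E)$. Each $w\in H^0(\omega_S)$ defines a two-form $\sigma_w$ on $M$. By Serre duality, knowing all these forms at the point $E$ amounts to knowing the multiplication map
\[
H^0(\omega_S)\otimes H^1(F)\to H^1(F\otimes\omega_S).
\]
Using projections $S\to\bP^2$ and Beilinson's theorem, we show that this map determines $F$. A computation with Koszul complexes then shows that it is enough to know the forms on a subspace of $H^1(F)$ of small codimension.

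It follows that the linear type of the system $(\sigma_w)$ varies maximally along a large subvariety. The forms extend to every smooth compactification. Their covariants then give a big line bundle inside a tensor power of the cotangent bundle, and a theorem of Campana--P\u aun \cite{cp19} implies Theorem \ref{thm:gtintro}. In particular, we never need to analyze the singularities or the boundary of $M$. Theorem \ref{thm:torelliintro} follows from the same reconstruction, because the forms depend only on the map $E\mapsto c_2(E)\in\CH_0(S)_\bQ$.

\subsection{Relation to existing works}
The closest results are those of Li \cite{li94} and O'Grady \cite{og97}. Li treats rank two and $c_2\gg0$ on a minimal surface of general type with a reduced canonical divisor, under a parity condition. O'Grady extends this to fine moduli spaces of higher rank, assuming a conjecture on vector bundles on curves, which he verifies for special degrees. Both use the top exterior power of one generically non-degenerate two-form. We use all the forms together, and need none of them to be non-degenerate.

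The forms $\sigma_w$ are due to Mukai \cite{muk84} and Tyurin \cite{tyu88}. Following Mumford \cite{mum68}, Tyurin observed that non-degeneracy forces the image of $c_2\colon M\to\CH_0(S)$ to have full dimension (see \cite{og97}). Theorem \ref{thm:torelliintro} determines the very general fibers on large subvarieties. The reconstruction of bundles on $\bP^2$ from Kronecker modules goes back to Barth \cite{bar77} and Hulek \cite{hul80}. The passage from maximal variation to general type is modeled on the proof of Viehweg's conjecture in \cite{cp19}.

Our results have two limitations. First, the hypothesis (\ref{eq:standing}) is stronger than Li's hypothesis on the surface, and our method says nothing when $p_g\le3$. Second, we do not prove Lang's conjecture in all codimensions; see Section \ref{subsec:curves}.

\subsection{Organization of the paper}
Section \ref{sec:prel} contains a criterion for general type and a lemma on Koszul complexes. In Section \ref{sec:forms}, we review the moduli spaces and their two-forms. The main theorems are proved in Section \ref{sec:bir}, where we also discuss blow-ups. Section \ref{sec:ex} is devoted to examples.

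\begin{NaC}
The base field is $\bC$.
\begin{itemize}
\item A variety is of general type if its smooth projective models are. This includes the case of a point.
\item We put $W:=H^0(S,\omega_S)$ and $F(j):=F\otimes\omega_S^{\otimes j}$. By (\ref{eq:standing}), $\omega_S$ is ample and globally generated.
\item For vector bundles $F,F'$ on $S$, we write $V_j:=H^1(F(j))$ and $V'_j:=H^1(F'(j))$. Multiplication by $w\in W$ maps $V_j$ to $V_{j+1}$.
\item The subscript $0$ on $\End$, $\Hom$ and $\Ext$ denotes the traceless part.
\end{itemize}
\end{NaC}

\section{Preliminaries}\label{sec:prel}
\subsection{A criterion for general type}
We will use the following result:

\begin{thm}[{\cite{cp19}; see also \cite[Theorem 1]{sch17}}]\label{thm:cp}
Let $X$ be a smooth projective variety. If $\Omega_X^{\otimes m}$ contains a big line bundle as a subsheaf for some $m>0$, then $X$ is of general type.
\end{thm}

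Let $X$ be a smooth projective variety with a linear map $W\to H^0(X,\Omega^2_X)$, $w\mapsto\sigma_w$. We call two points $x,y\in X$ {\it equivalent} if there is a linear isomorphism $T_xX\to T_yX$ which preserves $\sigma_w$ for every $w\in W$.

\begin{prop}\label{prop:crit}
Assume that $X$ has a dense open subset $X^\circ$ such that no locally closed curve in $X^\circ$ lies in one equivalence class. Then $X$ is of general type.
\end{prop}
\begin{proof}
We may assume $\dim X>0$. Put $A:=\bC^{\dim X}$ and $\mcT:=\Hom(W,\wedge^2A^\vee)$. Each point $x$ defines a $\GL(A)$-orbit $O_x\subset\mcT$, and $x,y$ are equivalent if and only if $O_x=O_y$. Since orbits are locally closed, the equivalence classes are constructible.

Let $N_k$ be the space of equivariant homogeneous polynomial maps $\mcT\to(A^\vee)^{\otimes 2k}$ of degree $k$. Evaluating them on $\sigma$ gives a morphism
\[
N_k\otimes\mcO_X\to\Omega_X^{\otimes 2k}.
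\]
Denote its image by $\mcQ_k$, and the kernel of its fiber at $x$ by $I_k(x)\subset N_k$.

We claim that the subspaces $I_k(x)$, $k\ge1$, determine $O_x$. The orbit is stable under scaling, so its ideal $J$ is homogeneous. The representation $\Sym^k\mcT^\vee$ is a quotient of a sum of copies of $A^{\otimes 2k}$. By complete reducibility, its subrepresentation $J_k$ is spanned by the images of the equivariant maps $A^{\otimes 2k}\to J_k$. These maps are exactly the elements of $I_k(x)$. Hence the $I_k(x)$ determine the closure of $O_x$, and $O_x$ is the unique open orbit in it. This proves the claim.

Let $\Phi_m$ be the rational map from $X$ to a product of Grassmannians given by $x\mapsto(I_k(x))_{k\le m}$. The corresponding subfields of $\bC(X)$ increase with $m$. Their union is finitely generated, so they are constant for $m\ge m_0$, say.

Suppose that $\Phi_{m_0}$ is not generically finite. Let $\Xi$ be a component of the fiber through a very general point, containing that point. For every $k$, the subspace $I_k(x)$ is constant on a dense open subset of $\Xi$. By the claim, one equivalence class contains all very general points of $\Xi$. Being constructible, it contains a dense open subset of $\Xi$, which contradicts the assumption.

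Hence $\Phi_{m_0}$ is generically finite. In the Pl\"ucker and Segre embeddings, it is given by sections of the line bundle $\bigotimes_{k\le m_0}\det\mcQ_k$, which is therefore big. This line bundle embeds into a tensor power of $\Omega_X$, and Theorem \ref{thm:cp} applies.
\end{proof}

\subsection{Koszul complexes}
For a triple $u=(u_0,u_1,u_2)\in W^3$, we use the notation of vector calculus. For $\eta\in V_j$ and $\xi\in V_j^3$, we put
\begin{gather*}
u\eta:=(u_0\eta,u_1\eta,u_2\eta),\qquad u\cdot\xi:=u_0\xi_0+u_1\xi_1+u_2\xi_2,\\
u\times\xi:=(u_1\xi_2-u_2\xi_1,\ u_2\xi_0-u_0\xi_2,\ u_0\xi_1-u_1\xi_0).
\end{gather*}
We call $u$ a {\it net} if its members have no common zero. As $\omega_S$ is ample, the divisors of two members of a net have no common component.

\begin{lem}\label{lem:koszul}
Let $F$ be a vector bundle on $S$. The following statements hold:
\begin{enumerate}
\item Assume that $H^0(F(j+2))=0$. If the divisors of $u_0,u_1\in W\setminus\{0\}$ have no common component, then $(u_0,u_1)\colon V_j\to V_{j+1}^2$ is injective.
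\item Under the same vanishing, $\dim(Wv)\ge\gamma$ for every non-zero $v\in V_j$.
\item Assume that $H^0(F(j))=H^2(F(j-3))=0$. For every net $u$, the sequence
\[
0\to V_{j-3}\xrightarrow{u}V_{j-2}^3\xrightarrow{u\times}V_{j-1}^3\xrightarrow{u\cdot}V_j\to0
\]
is exact.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The cokernel of $(u_0,u_1)\colon F(j)\to F(j+1)^2$ is a subsheaf of $F(j+2)$, so it has no sections.

(2) By (1), the annihilator of $v$ in $W$ is either zero or a linear system with a fixed curve. In both cases its codimension is at least $\gamma$.

(3) Since $K_S$ is effective, we have $H^0(F(i))=H^2(F(i))=0$ for $j-3\le i\le j$. Hence all terms of the exact Koszul complex of $u$, tensored with $F(j)$, have cohomology only in degree one.
\end{proof}

\section{Two-forms on the moduli spaces}\label{sec:forms}
\subsection{The moduli spaces}
We refer to \cite{hl10} for the facts recalled here. For $E\in M$, put $F:=\End_0(E)$. The tangent space of $M$ at $E$ is $V_0=H^1(F)$, and the obstructions lie in $H^2(F)\cong H^0(F(1))^\vee$. Hence $M_j$ is smooth of dimension $d$. Universal families exist \'etale locally on $M$, and their traceless endomorphism bundles glue to a vector bundle $\mcF$ on $S\times M$. Its Kodaira--Spencer map at $E$ is
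\begin{equation}\label{eq:ks}
H^1(\ad)\colon H^1(F)\to H^1(\End(F)).
\end{equation}
This map is injective, since $\ad\colon\mathfrak{sl}_r\to\mathfrak{gl}(\mathfrak{sl}_r)$ has a $\PGL_r$-equivariant left inverse.

The following asymptotic results are used only in Section \ref{subsec:blowup}.

\begin{thm}[{\cite{gl96, og96}, \cite[(0.1), (0.2), (1.1)]{og97}}]\label{thm:asym}
On any smooth projective surface, fix $r$, $L$, $j$ and two polarizations $H,H'$. For $n\gg0$, the space $M_H(r,L,n)$ is non-empty, irreducible, dense in the Gieseker moduli space, and birational to $M_{H'}(r,L,n)$. Moreover, $M_j$ is dense in it.
\end{thm}

\subsection{The forms of Mukai and Tyurin}
The trace form on $F$ and Serre duality give perfect pairings
\[
\langle-,-\rangle\colon V_{1-j}\times V_j\to\bC
\]
satisfying $\langle wa,b\rangle=\langle a,wb\rangle$ and $\langle a,b\rangle=-\langle b,a\rangle$. For $w\in W$, we define a skew form on $V_0=T_EM$ by
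\[
\sigma_w(\xi,\zeta):=\langle w\xi,\zeta\rangle.
\]
The next lemma is well known (cf. \cite{mum68, tyu88}).

\begin{lem}\label{lem:forms}
Let $Z$ be a smooth quasi-projective variety, and $p,q\colon Z\to M$ morphisms.
\begin{enumerate}
\item The form $p^*\sigma_w$ extends to a holomorphic two-form on every smooth compactification $\overline Z$ of $Z$.
\item If $c_2(p(z))=c_2(q(z))$ in $\CH_0(S)_\bQ$ for all $z\in Z$, then $p^*\sigma_w=q^*\sigma_w$.
\end{enumerate}
\end{lem}
\begin{proof}
A cycle in $\CH^2(S\times Z)_\bQ$ has a class in $H^2(\Omega^2_{S\times Z})$. Pairing its component in $H^2(\mcO_S)\otimes H^0(\Omega_Z^2)$ with $w$, we get a two-form on $Z$. This construction commutes with restriction to open subsets of $Z$.

Apply it to $\ch_2(p^*\mcF)$, and compute the class using the Atiyah class (see \cite[Chapter 10]{hl10}). Up to a non-zero universal constant, the result is the form
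\[
(t,t')\mapsto\int_S\tr\left(\kappa(t)\circ\kappa(t')\right)\wedge w,
\]
where $\kappa$ is the Kodaira--Spencer map of $p^*\mcF$. By (\ref{eq:ks}) and the identity $\tr(\ad a\circ\ad b)=2r\tr(ab)$, this form is $2r\,p^*\sigma_w$.

Now (1) follows by extending the cycle to $S\times\overline Z$. For (2), note that $\ch_2(F)=(r-1)c_1(L)^2-2rc_2(E)$. Hence $\ch_2(p^*\mcF)-\ch_2(q^*\mcF)$ vanishes on every fiber $S\times\{z\}$. By the Bloch--Srinivas principle \cite[Theorem 3.1]{voi14}, it vanishes in $\CH^2(S\times Z^\circ)_\bQ$ for some dense open subset $Z^\circ\subset Z$. The two forms thus agree on $Z^\circ$, and so on $Z$.
\end{proof}

\section{Birational geometry of moduli spaces}\label{sec:bir}
\subsection{Reconstruction from a tangent space}
In this subsection we establish the following pointwise statement, which is the basis for all the other results.

\begin{thm}\label{thm:recon}
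Let $E,E'\in M$, and put $F=\End_0(E)$, $F'=\End_0(E')$. Let $T\subset V_0$ and $T'\subset V'_0$ be subspaces. Assume one of the following conditions:
\begin{enumerate}
\item[(a)] $E,E'\in M_2$, and $T=V_0$, $T'=V_0'$;
\item[(b)] $E,E'\in M_4$, and $T,T'$ have codimension at most $\gamma/6$.
\end{enumerate}
Then the following statements hold:
\begin{enumerate}
\item We have $WT=V_1$. In particular, the forms $\sigma_w|_T$ have no common kernel.
\item Let $\varphi\colon T\to T'$ be a linear isomorphism preserving $\sigma_w$ for every $w\in W$. Then there is an isomorphism $g\colon F\to F'$ with $H^1(g)|_T=\varphi$.
\end{enumerate}
\end{thm}

We prepare two lemmas. Call a vector bundle $F$ {\it admissible} if
\[
H^0(F(2))=H^2(F(-1))=0.
\]
This condition is preserved by duals and direct summands, and $\End_0(E)$ is admissible for $E\in M_2$. The {\it Kronecker module} of $F$ is the map $W\otimes V_0\to V_1$. A morphism of Kronecker modules is a pair of linear maps $a_i\colon V_i\to V'_i$, $i=0,1$, with $a_1(w\xi)=wa_0(\xi)$ for all $w\in W$ and $\xi\in V_0$.

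\begin{lem}\label{lem:ff}
The functor sending an admissible bundle to its Kronecker module is fully faithful.
\end{lem}
\begin{proof}
Let $F,F'$ be admissible, and fix a net $u$. By Lemma \ref{lem:koszul} (1), applied to $F'$ and to $F^\vee$, and Serre duality, we have
\begin{equation}\label{eq:socle}
u\colon V_0'\to (V_1')^3\text{ is injective},\qquad u\cdot{}\colon V_0^3\to V_1\text{ is surjective}.
\end{equation}

The net defines a finite morphism $\pi\colon S\to\bP^2$ with $\pi^*\mcO(1)=\omega_S$. Put $G:=\pi_*F$ and $G':=\pi_*F'$. For $-1\le j\le2$, the sheaves $G(j)$ and $G'(j)$ have cohomology only in degree one. We apply Beilinson's equivalence \cite{bei78} for the tilting bundle $\mcO\oplus\mcO(-1)\oplus\mcO(-2)$. Up to a common shift, it sends $G$, $G'$ and $G(-1)$ to the truncated graded $\bC[u_0,u_1,u_2]$-modules
\[
(V_0,V_1,V_2),\qquad (V'_0,V'_1,V'_2),\qquad (V_{-1},V_0,V_1).
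\]
Hence morphisms between these sheaves are the same as graded homomorphisms between these modules.

By Lemma \ref{lem:koszul} (3), $V_2$ is the cokernel of $u\times\colon V_0^3\to V_1^3$, and similarly for $V_2'$. So a morphism $(a_0,a_1)$ of Kronecker modules is induced by a unique morphism $g\colon G\to G'$. In particular the functor is faithful. It remains to show that $g$ is $\pi_*\mcO_S$-linear.

Each $w\in W$ gives morphisms $G(-1)\to G$ and $G'(-1)\to G'$. Consider the commutator
\[
g\circ w-w\circ g\colon G(-1)\to G'.
\]
Its middle component $V_0\to V'_1$ is $a_1w-wa_0=0$. By (\ref{eq:socle}), the components $V_{-1}\to V'_0$ and $V_1\to V'_2$ vanish as well. Thus the commutator is zero.

At the generic point, $g$ therefore commutes with all the functions $w/u_0$. They generate the finite extension $\bC(S)$ of $\bC(\bP^2)$, because the canonical map is birational. Since $G'$ is torsion free, $g$ is $\pi_*\mcO_S$-linear.
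\end{proof}

Let $P_j$ be the space of forms of degree $j$ in the variables $x=(x_0,x_1,x_2)$. For a subspace $R\subset V_1$ and a triple $u\in W^3$, the substitution $x_i\mapsto u_i$ defines maps
\[
\mu_j\colon P_j\otimes R\to V_{j+1}.
\]

\begin{lem}\label{lem:free}
Assume that $H^0(F(4))=0$ and $\dim R\le\gamma/6$. Then $\mu_1$ and $\mu_2$ are injective for general $u\in W^3$.
\end{lem}
\begin{proof}
Choose $u$ at which both maps have maximal rank. The map $\mu_0$ is injective. Let $j\in\{1,2\}$, assume that $\mu_{j-1}$ is injective, and suppose that $0\neq p\in\ker\mu_j$.

The rank of $\mu_j$ is constant near $u$, so every derivative of $\mu_j$ with respect to $u$ maps $\ker\mu_j$ into $\Image\mu_j$. Moving $u_i$ in the direction of $w\in W$, we obtain
\[
w\,\mu_{j-1}(\partial p/\partial x_i)\in\Image\mu_j\quad\text{for all }w\in W.
\]
On the other hand, $\dim\Image\mu_j<6\dim R\le\gamma$. By Lemma \ref{lem:koszul} (2), we get $\mu_{j-1}(\partial p/\partial x_i)=0$ for every $i$. Hence all partial derivatives of $p$ vanish, which is absurd.
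\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recon}]
In case (a), the first assertion is contained in (\ref{eq:socle}). For the second, put $a_0:=\varphi$, and let $a_1\colon V_1\to V_1'$ be its inverse transpose. Since $\varphi$ preserves the forms, $(a_0,a_1)$ is an isomorphism of Kronecker modules. We conclude by Lemma \ref{lem:ff}.

Now consider case (b). Let $R:=T^\perp\subset V_1$ and $R':=(T')^\perp\subset V_1'$. Choose a net $u$ such that the conclusion of Lemma \ref{lem:free} holds for both $R$ and $R'$. Let $U\subset W$ be its span. Note that Lemma \ref{lem:koszul} (3) applies to $F$ and $F'$ with $j=2,3$. We will extend $\varphi$ to an isomorphism of Kronecker modules.

\medskip\noindent
{\it Step 1. We have $V_1=u_0T+u_1T$.}
Let $\xi\in V_0$ be orthogonal to the right hand side. Then $u_0\xi,u_1\xi\in R$, and $u_1(u_0\xi)-u_0(u_1\xi)=0$. Since $\mu_1$ is injective, we have $u_0\xi=u_1\xi=0$. Hence $\xi=0$ by Lemma \ref{lem:koszul} (1). This also proves assertion (1).

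\medskip\noindent
{\it Step 2. The kernel of $u\cdot{}\colon T^3\to V_1$ depends only on the forms $\sigma_w|_T$.}
Consider the subspace
\[
B:=\{\xi\in T^3: u\times\xi\in R^3\}.
\]
It is defined by the equations $\sigma_{u_i}(\xi_j,\zeta)=\sigma_{u_j}(\xi_i,\zeta)$ for $\zeta\in T$, so it depends only on the restricted forms. For $\xi\in B$, the identity $u\cdot(u\times\xi)=0$ and the injectivity of $\mu_1$ give $u\times\xi=0$. Hence $\xi=u\eta$ for a unique $\eta\in V_{-1}$. Moreover, $u\eta$ lies in $T^3$ exactly when $\eta$ is orthogonal to $UR\subset V_2$. Thus $B=\{u\eta:\eta\in(UR)^\perp\}$.

We claim that the sequence
\begin{equation}\label{eq:pres}
\left((UR)^\perp\right)^3\xrightarrow{u\times}T^3\xrightarrow{u\cdot}V_1
\end{equation}
is exact. Up to signs, its dual is
\[
V_0\xrightarrow{u}(V_1/R)^3\xrightarrow{u\times}(V_2/UR)^3.
\]
Take $v\in V_1^3$ such that $u\times v=\mu_1(p)$ for some $p\in(P_1\otimes R)^3$. Then $\mu_2(x\cdot p)=u\cdot(u\times v)=0$, so $x\cdot p=0$. By the exactness of the Koszul complex of the polynomial ring, $p=x\times\rho$ for some $\rho\in R^3$. Hence $u\times(v-\rho)=0$, and $v-\rho=u\xi$ for some $\xi\in V_0$. This proves the claim.

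By (\ref{eq:pres}), the kernel in question is spanned by the vectors $e\times\xi$ with $e\in\bC^3$ and $\xi\in B$. This completes Step 2.

\medskip\noindent
{\it Step 3. Extension of $\varphi$.}
By Steps 1 and 2, applied to both $T$ and $T'$, there is a unique isomorphism $a_1\colon V_1\to V'_1$ such that
\begin{equation}\label{eq:a1}
a_1(u_i\xi)=u_i\varphi(\xi)\qquad(\xi\in T,\ i=0,1,2).
\end{equation}
Let $a_0\colon V_0\to V'_0$ be its inverse transpose. For $\xi,\zeta\in T$, we have $\langle a_1(u_i\xi),\varphi(\zeta)\rangle=\langle u_i\xi,\zeta\rangle$. As the elements $u_i\xi$ span $V_1$, we get $a_0|_T=\varphi$.

For $\xi\in V_0$, put
\[
\delta_i(\xi):=u_ia_0(\xi)-a_1(u_i\xi)\in V'_1.
\]
We show that $\delta_i=0$. The bilinear form
\[
\langle\delta_i(\xi),a_0(\zeta)\rangle=\sigma_{u_i}(a_0\xi,a_0\zeta)-\sigma_{u_i}(\xi,\zeta)
\]
on $V_0$ is skew, and vanishes for $\xi\in T$ by (\ref{eq:a1}). So it vanishes for $\zeta\in T$. In other words, $\delta_i$ takes values in $R'$.

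Take $\eta\in V_{-1}$. Since $u\times(u\eta)=0$, it follows that $u\times a_0(u\eta)\in(R')^3$. As in Step 2, this forces $u\times a_0(u\eta)=0$. Hence $a_0(u\eta)=u\,a_{-1}(\eta)$ for a unique $a_{-1}(\eta)\in V'_{-1}$. The same argument for $\varphi^{-1}$ shows that $a_{-1}$ is an isomorphism. Its inverse transpose $a_2\colon V_2\to V'_2$ satisfies $a_2(u_iv)=u_ia_1(v)$ for $v\in V_1$. Therefore, for $i\ne j$, we have
\[
u_j\delta_i(\xi)-u_i\delta_j(\xi)=-a_2(u_ju_i\xi)+a_2(u_iu_j\xi)=0.
\]
The injectivity of $\mu_1$ for $R'$ now gives $\delta_i(\xi)=0$.

\medskip\noindent
{\it Step 4. Conclusion.}
We have shown that $a_1u_i=u_ia_0$ for $i=0,1,2$. By Step 1 and (\ref{eq:a1}), the pair $(a_0,a_1)$ depends only on $u_0$ and $u_1$. Keeping these fixed, we may vary $u_2$ in a dense open subset of $W$. Hence $a_1w=wa_0$ for all $w\in W$, and Lemma \ref{lem:ff} gives the required isomorphism $g$.
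\end{proof}

\subsection{Subvarieties of general type}
Let $Y\subset M$ be a large subvariety. Denote by $Y^\circ$ the smooth locus of $Y\cap M_2$ in case (a) of Definition \ref{def:large}, and that of $Y\cap M_4$ in case (b). Theorem \ref{thm:recon} applies to the tangent spaces of $Y^\circ$ at any two points.

\begin{thm}\label{thm:gt}
Every large subvariety $Y\subset M$ is of general type.
\end{thm}
\begin{proof}
Let $X$ be a smooth projective compactification of $Y^\circ$. By Lemma \ref{lem:forms} (1), the forms $\sigma_w$ extend to $X$. We check the assumption of Proposition \ref{prop:crit} with $X^\circ=Y^\circ$.

Suppose that a smooth curve $C\subset Y^\circ$ lies in one equivalence class. By Theorem \ref{thm:recon} (2), the bundles $\mcF_c$, $c\in C$, are all isomorphic to one bundle $F$. After shrinking $C$, the spaces $\Hom(F,\mcF_c)$ form a vector bundle on $C$. An isomorphism at one point then extends to a neighborhood, over which the family is trivial. This contradicts the injectivity of (\ref{eq:ks}).
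\end{proof}

\subsection{Second Chern classes in the Chow group}
\begin{thm}\label{thm:torelli}
Let $Y\subset M$ be a large subvariety, and $E\in Y$ a very general point. If $E'\in Y$ and $c_2(E')=c_2(E)$ in $\CH_0(S)_\bQ$, then $E'$ is a twist of $E$ or of $E^\vee$ by a line bundle.
\end{thm}
\begin{proof}
The pairs with equal second Chern classes form a countable union of closed subvarieties of $Y\times Y$ (cf. \cite[Lemma 3.2]{voi14}). The pairs satisfying the conclusion form a closed subset $\Sigma$, cut out on $Y\times Y$ by the graphs of finitely many automorphisms of $M$. It is enough to show that each member $Z$ of the union which dominates the first factor lies in $\Sigma$.

Suppose not, and let $p,q\colon Z\to Y$ be the projections. Cutting down and shrinking $Z$, we may assume that $Z$ is smooth and disjoint from $\Sigma$, and that $p$ is an \'etale map to $Y^\circ$. By Lemma \ref{lem:forms} (2), we have $p^*\sigma_w=q^*\sigma_w$ for all $w$. These forms have no common kernel by Theorem \ref{thm:recon} (1), so $dq$ is injective. Shrinking again, we may assume that $q$ is also an \'etale map to $Y^\circ$, and that the spaces $\Hom(\mcF_{p(z)},\mcF_{q(z)})$ form a vector bundle on $Z$.

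Fix $z\in Z$. Write $F=\mcF_{p(z)}$, $F'=\mcF_{q(z)}$ and $T=T_{p(z)}Y$. By Theorem \ref{thm:recon} (2), there is an isomorphism $g\colon F\to F'$ which induces $dq\circ dp^{-1}$ on $T$. We show that $g$ preserves the Lie bracket, that is, the morphism
\[
\beta\colon F\to\End(F),\qquad\beta(a):=\ad(a)-g^{-1}\circ\ad(g(a))\circ g
\]
is zero.

The map $g$ extends to an isomorphism $p^*\mcF\cong q^*\mcF$ over a neighborhood of $z$. So it intertwines the two Kodaira--Spencer maps at $z$. By (\ref{eq:ks}), this means that $H^1(\beta)$ vanishes on $T$. Since $\beta$ is $\mcO_S$-linear and $WT=V_1$, the map $H^1(\beta(1))$ is zero.

The bundles $F$ and $\End(F)$ are $\mu_H$-polystable of slope zero by \cite[Theorem 3.2.11]{hl10}. Hence $F=\ker\beta\oplus I$, where $\beta$ maps $I$ isomorphically onto a direct summand of $\End(F)$. It follows that $H^1(I(1))=0$, and then $H^1(I)=0$ by Lemma \ref{lem:koszul} (1). As $I$ is admissible, Lemma \ref{lem:ff} gives $I=0$. Thus $\beta=0$.

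Every automorphism of $\mathfrak{sl}_r$ is inner, up to $a\mapsto-a^t$. Since $S$ is connected, $g$ identifies the $\PGL_r$-bundle of $q(z)$ with that of $p(z)$ or of its dual. So $z\in\Sigma$, which is a contradiction.
\end{proof}

\subsection{An effective bound}
We now construct points of $M_j$ by smoothing torsion free sheaves, as in the work of Artamkin \cite{art90}.

\begin{prop}\label{prop:exist}
Let $j\ge2$ and $L=\mcO_S$. If $n\ge(r+1)h^0(jK_S)$, then $M_j$ is non-empty for every polarization $H$.
\end{prop}
\begin{proof}
Choose hyperplanes $\Lambda_0,\dots,\Lambda_r\subset\bC^r$ in general position. Choose disjoint finite subsets $Z_0,\dots,Z_r\subset S$, with $n$ points in total, none of which is contained in a member of $|jK_S|$. Put
\[
E_0:=\ker\Big(\mcO_S^r\to\bigoplus_i\mcO_{Z_i}\otimes\bC^r/\Lambda_i\Big).
\]
A morphism $E_0\to E_0(j)$ is a matrix of $j$-canonical forms which preserves $\Lambda_i$ along $Z_i$. It then preserves each $\Lambda_i$ everywhere, so it is scalar. Hence $\Hom(E_0,E_0(k))_0=0$ for $k\le j$. In particular $E_0$ is simple, and it has a versal family of deformations with trivial determinant over a smooth connected base. We show that the general member $E$ of this family is locally free and $\mu_H$-stable. It then lies in $M_j$ by semicontinuity.

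Fix $z\in Z_i$, and define $E_1\supset E_0$ by omitting the condition at $z$. No canonical divisor contains $Z_i\setminus\{z\}$, since otherwise we could add to it a member of $|(j-1)K_S|$ through $z$. Hence
\[
\Hom(E_0,E_1(1))=\Hom(E_1,E_1(1))=W.
\]
By Serre duality, the last two groups in the exact sequence
\[
\Ext^1(E_0,E_0)\to\Ext^2(\mcO_z,E_0)\to\Ext^2(E_1,E_0)\to\Ext^2(E_0,E_0)\to0
\]
both have dimension $\dim W$. So the first map is surjective. Its target is the space $\mathcal{E}xt^1(E_0,E_0)_z$ of first order deformations of the stalk, and it kills the trace part $H^1(\mcO_S)$. Hence our family is versal for the stalk. The stalk is the cokernel of $(s,t,0,\dots,0)\colon\mcO\to\mcO^{r+1}$, where $s,t$ are local coordinates. It becomes free when the third entry is perturbed by a constant. Thus $E$ is locally free.

Let $C\in|K_S|$ be a smooth curve avoiding the $Z_i$. It has genus $K_S^2+1\ge2$. We have
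\[
\Ext^2(E_0,E_0(-C))_0\cong\Hom(E_0,E_0(2))_0^\vee=0,
\]
so the restricted family is versal for $E_0|_C$ with trivial determinant. Hence $E|_C$ is stable.

Suppose that the general member $E$ has a saturated subsheaf $A$ with $0<\rk A<r$ and $c_1(A).H\ge0$. By the properness of relative Quot schemes, $A$ specializes to a subsheaf $A_0\subset E_0\subset\mcO_S^r$. The class $-c_1(A_0)$ is effective and has non-positive degree, so it is zero. Then $A|_C\subset E|_C$ has degree zero, which contradicts the stability of $E|_C$.
\end{proof}

\begin{cor}\label{cor:effective}
If $n\ge(r+1)(K_S^2+\chi(\mcO_S))$, then $M_H(r,\mcO_S,n)$ has a generically smooth component of dimension $d$ which is of general type.
\end{cor}
\begin{proof}
We have $h^0(2K_S)=K_S^2+\chi(\mcO_S)$. Apply Proposition \ref{prop:exist} and Theorem \ref{thm:gt}.
\end{proof}

Conversely, a point of $M_2$ with $L=\mcO_S$ satisfies $\chi(F(2))\le0$, that is, $2rn\ge(r^2-1)h^0(2K_S)$. So our bound for the non-emptiness of $M_2$ is optimal up to the factor $2r/(r-1)$.

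\subsection{Blow-ups}\label{subsec:blowup}
Let $f\colon\hat S\to S$ be a sequence of blow-ups at points, and $\hat H$ a polarization on $\hat S$. For $E\in M$, subsheaves of $f^*E$ of smaller rank have $f^*H$-slope at most $\mu_H(E)-1/r^2$. Their $\hat H$-slopes are bounded above, uniformly in $E\in M$. Hence $f^*E$ is stable for $H_\epsilon:=f^*H+\epsilon\hat H$, where $0<\epsilon\ll1$. The resulting morphism
\[
f^*\colon M_H(r,L,n)\to M_{H_\epsilon}(r,f^*L,n)
\]
is injective and preserves the $\Ext$ groups, so it is an open immersion. Thus Theorems \ref{thm:gt} and \ref{thm:torelli} carry over to its image. For an arbitrary polarization we have:

\begin{cor}
Fix $r$, $L$ and $\hat H$. For $n\gg0$, the Gieseker moduli space on $\hat S$ with invariants $(r,f^*L,n)$ has a dense open subset such that every subvariety of codimension at most $\gamma/6$ meeting it is of general type.
\end{cor}
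\begin{proof}
By Theorem \ref{thm:asym}, there is a stable bundle $E_1$ on $S$ of rank $r$ and determinant $L$ with $H^2(\End_0(E_1))=0$. Fix $\epsilon$ such that $f^*E_1$ is $\mu_{H_\epsilon}$-stable. For $n>c_2(E_1)$, take the kernel of a surjection from $E_1$ onto the structure sheaf of $n-c_2(E_1)$ general points. By the vanishing of $H^2$, all its local deformations globalize, so it deforms to a bundle $E\in M$. By the openness of stability, $f^*E$ is $\mu_{H_\epsilon}$-stable for general such $E$.

Note that $\epsilon$ is independent of $n$. By Theorem \ref{thm:asym}, for $n\gg0$ the spaces $M$, $M_{H_\epsilon}(r,f^*L,n)$ and $M_{\hat H}(r,f^*L,n)$ are irreducible and birational to each other, and $M_4$ is dense in $M$. Apply Theorem \ref{thm:gt} on a common open subset.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Surfaces in $\bP^3$}
Let $S\subset\bP^3$ be a smooth surface of degree $e\ge5$. Its canonical system is cut out by the forms of degree $e-4$, so (\ref{eq:standing}) holds. These forms separate any $e-3$ points, which gives $\gamma\ge e-3$. If $\Pic(S)$ is generated by the hyperplane class, the minimum defining $\gamma$ is attained by plane sections, and
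\[
\gamma=\binom{e-1}{3}-\binom{e-2}{3}=\binom{e-2}{2}.
\]
For example:
\begin{itemize}
\item On every smooth quintic, $M_H(r,\mcO_S,n)$ has a component of general type for all $n\ge10(r+1)$.
\item On a very general sextic, we have $\gamma=6$. Hence every prime divisor in $M_4$ is of general type, for all $r$, $L$ and $n$.
\end{itemize}

\subsection{A rational moduli space}
Some condition on the component is necessary in Theorem \ref{thm:gt}. Let $S$ be a very general quintic. By Mestrano--Simpson \cite{ms13}, the space $M_{K_S}(2,\omega_S,5)$ is irreducible of dimension three. For $p\in\bP^3\setminus S$, the three linear forms vanishing at $p$ define a bundle
\[
0\to\mcO_S(-1)\to\mcO_S^3\to E_p\to0
\]
with these invariants. It is stable since $H^0(E_p(-1))=0$. The sequence is the evaluation sequence of $E_p$, so $E_p$ determines $p$. Hence the moduli space is rational.

\subsection{Rational curves in $M_4$}\label{subsec:curves}
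Some bound on the codimension is also necessary. Take $H=K_S$, let $Z\subset S$ be a general set of $\ell\gg0$ points, and consider the extensions
\[
0\to\mcO_S(-3)\to E\to I_Z(3)\to0.
\]
They form a vector space of dimension $\ell-h^0(7K_S)$, and the general one is locally free by the Cayley--Bacharach criterion. It is stable, since no curve of degree at most $3K_S^2$ contains $Z$. The bundle $\End_0(E)=\Sym^2E$ has a filtration with quotients $\mcO_S(-6)$, $I_Z$ and $I_Z^2(6)$, which shows that $E\in M_4$.

Since $h^0(E(3))=1$, non-proportional extension classes give non-isomorphic bundles. We obtain rational subvarieties of $M_4$ of positive dimension, on which $c_2(E)=[Z]-9K_S^2$ is constant in $\CH_0(S)$. In particular, Theorem \ref{thm:torelli} does not extend from very general bundles to all bundles in $M_4$.

\end{document}
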